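\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ju}{\mathrm{j}}

\begin{document}
\title{A Recursion-Free Proof of the Generic Complementary Sequence Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This study gives a short proof of the generic complementary sequence (CS) construction of \c{S}ahin and Yang, in which separate functions set the amplitudes, the phases, the support, and the order of the seed sequences. We expand the total power of the two synthesized sequences as a sum over pairs of binary words, and match the terms by one rule: complement the longest common suffix. Matched off-diagonal terms cancel, and matched diagonal terms add up to a multiple of the power of the seed pair. The argument uses no recursion, induction, operators, or matrices. It covers all parameters of the construction, including those for which the seed sequences overlap.
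\end{abstract}

\begin{IEEEkeywords}
Complementary sequences, Golay complementary pair, Gray code, involution, pseudo-Boolean function.
\end{IEEEkeywords}

\section{Introduction}

An orthogonal frequency-division multiplexing (OFDM) symbol can have a peak power far above its mean. Placing a complementary sequence (CS) on the subcarriers bounds the peak \cite{popovic}, and explicit formulas for CSs turn this bound into a coding scheme \cite{davis}. \c{S}ahin and Yang \cite[Theorem~2]{sahin} obtained such a formula that allows several amplitude levels, unused subcarriers, and an arbitrary seed pair. In this study, we address the question of how directly their theorem can be proved.

CSs go back to Golay \cite{golay}. Budi\v{s}in gave recursions for polyphase and multilevel pairs in \cite{budisinA} and \cite{budisinB}. Davis and Jedwab \cite{davis} described a large family of polyphase CSs with quadratic Boolean functions, and verified it by cancelling autocorrelation terms two at a time. Their result was extended to all even alphabet sizes by Paterson \cite{paterson}, and to quadrature amplitude modulation (QAM) by means of offsets, e.g., in \cite{chong,li}.

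A second direction derives explicit formulas from recursions. In \cite{boolean}, Budi\v{s}in and Spasojevi\'{c} wrote each element of a CS as a product of entries of unitary matrices, and proved complementarity by induction. The extraction of coefficients from products of paraunitary matrices was developed further in \cite{radix,wangset,wangqam}. The proof in \cite{sahin} also belongs to this direction. It tracks every parameter of a known recursion with a calculus of linear operators, and then removes the redundant parameters.

\subsection{Contributions and Organization}

\textbf{A single pairing rule:} We show that one involution accounts for the amplitudes, the signs, and the seed sequences together (Lemma~\ref{lem:pair}). It is a variant of the cancellation in \cite{davis}, and Section~\ref{sec:compare} explains what is borrowed.

\textbf{A self-contained proof:} The theorem of \c{S}ahin and Yang, restated as Theorem~\ref{th:main}, follows from the lemma by a substitution. Appendices~\ref{app:pair} and \ref{app:main} contain the entire argument, which relies on no cited result.

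Section~\ref{sec:pre} fixes the definitions, and Section~\ref{sec:pair} introduces the pairing. Section~\ref{sec:main} states the theorem and compares the proofs. Section~\ref{sec:conc} concludes.

\emph{Notation:} We write $\ju=\sqrt{-1}$, $(\cdot)^*$ for conjugation, and $(\cdot)_2$ for reduction modulo~2. The elements of $\Z_2$ are treated as the integers $0$ and $1$. To complement a bit $y$ is to replace it with $1-y$.

\section{Preliminaries and Definitions}\label{sec:pre}

\subsection{Sequences and Golay Complementary Pairs}

A complex sequence $\bm a=(a_0,\dots,a_{N-1})$ has the polynomial $A(z)=\sum_i a_iz^i$ and the aperiodic autocorrelation $\rho_{\bm a}(k)=\sum_i a_i^*a_{i+k}$, where elements outside the index range are zero. Appending zeros changes neither. Two sequences $\bm a,\bm b$ form a \emph{Golay complementary pair} (GCP) if $\rho_{\bm a}(k)+\rho_{\bm b}(k)=0$ for every $k\neq0$, and each of them is then a CS. For $|z|=1$, multiplying out gives
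\begin{equation}\label{eq:power}
|A(z)|^2+|B(z)|^2=\sum_k\big(\rho_{\bm a}(k)+\rho_{\bm b}(k)\big)z^k.
\end{equation}
A Laurent polynomial is determined by its values on the unit circle. Hence, $(\bm a,\bm b)$ is a GCP if and only if \eqref{eq:power} is constant there.

\subsection{Sequence Synthesis}

Let $m\ge1$. The word $\bm x=(x_1,\dots,x_m)\in\Z_2^m$ represents the index $i(\bm x)=\sum_{l=1}^m x_l2^{m-l}$. For a positive integer $H$, we put $\xi^{u}=\exp(2\pi u/H)$ for complex $u$. Thus, for real $u$, the number $\xi^u$ is positive and $|\xi^{\ju u}|=1$. Also, $\xi^{\ju H/2}=-1$.

\section{Pairing by the Common Suffix}\label{sec:pair}

As in \cite[Eq.~(3)]{boolean}, we write each term as a product over adjacent bits, with one extra bit that selects the sequence of the pair.

\begin{lemma}\label{lem:pair}
Let $S_0,S_1\in\mathbb{C}$, and let $r_n>0$ and $|w_n|=1$ for $n=1,\dots,m$. For $\bm y\in\Z_2^{m+1}$, define
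\begin{align*}
t_n(\bm y)&=(-1)^{y_ny_{n+1}}\,r_n^{(y_n+y_{n+1})_2}\,w_n^{y_n},\\
T(\bm y)&=S_{y_1}\prod_{n=1}^m t_n(\bm y).
\end{align*}
Then
\begin{multline}\label{eq:pair}
\Big|\sum_{\bm y:\,y_{m+1}=0}T(\bm y)\Big|^2+\Big|\sum_{\bm y:\,y_{m+1}=1}T(\bm y)\Big|^2\\
=\big(|S_0|^2+|S_1|^2\big)\prod_{n=1}^m(1+r_n^2).
\end{multline}
\end{lemma}

Appendix~\ref{app:pair} proves the lemma by matching each term $T(\bm y)T(\bm y')^*$ with the term obtained by complementing the longest common suffix of $\bm y$ and $\bm y'$.

\begin{example}\label{ex:pair}
Let $m=2$. The words $000$ and $100$ share the suffix $00$, so they are matched with $011$ and $111$. The two terms cancel:
\begin{align*}
T(000)T(100)^*&=S_0S_1^*\,r_1w_1^*,\\
T(011)T(111)^*&=-S_0S_1^*\,r_1w_1^*.
\end{align*}
The suffix shared by $010$ with itself is the whole word. Here the matched terms give
\[
|T(010)|^2+|T(101)|^2=\big(|S_0|^2+|S_1|^2\big)r_1^2r_2^2.
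\]
\end{example}

\section{The Generic CS Construction}\label{sec:main}

\begin{theorem}[Main Theorem, {\cite[Theorem~2]{sahin}}]\label{th:main}
Take a GCP $(\bm a,\bm b)$ of length $N\ge1$, a permutation $(\pi_1,\dots,\pi_m)$ of $\{1,\dots,m\}$, and a positive integer $H$. For $n=1,\dots,m$, let $e_n,e',k_n,k',k''$ be real numbers, and let $d_n,U$ be non-negative integers. Define
\begin{align*}
R(\bm x)&=e'+\sum_{n=1}^{m-1}e_n(x_{\pi_n}+x_{\pi_{n+1}})_2,\\
Q(\bm x)&=\sum_{n=1}^{m-1}x_{\pi_n}x_{\pi_{n+1}},\\
f_{\rm r}(\bm x)&=R(\bm x)+e_mx_{\pi_m},\\
g_{\rm r}(\bm x)&=R(\bm x)+e_m(1+x_{\pi_m})_2,\\
f_{\rm i}(\bm x)&=\frac H2Q(\bm x)+\sum_{n=1}^mk_nx_{\pi_n}+k',\\
g_{\rm i}(\bm x)&=\frac H2\big(x_{\pi_m}+Q(\bm x)\big)_2+\sum_{n=1}^mk_nx_{\pi_n}+k'',\\
f_{\rm s}(\bm x)&=\sum_{n=1}^md_nx_{\pi_n},\\
S(\bm x,z)&=A(z)(1+x_{\pi_1})_2+B(z)x_{\pi_1}.
\end{align*}
Then the coefficient sequences $\bm c$ and $\bm d$ of
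\begin{align}
C(z)&=\sum_{\bm x\in\Z_2^m}S(\bm x,z)\,\xi^{f_{\rm r}(\bm x)+\ju f_{\rm i}(\bm x)}z^{f_{\rm s}(\bm x)+Ui(\bm x)},\label{eq:C}\\
D(z)&=\sum_{\bm x\in\Z_2^m}S(\bm x,z)\,\xi^{g_{\rm r}(\bm x)+\ju g_{\rm i}(\bm x)}z^{f_{\rm s}(\bm x)+Ui(\bm x)}\label{eq:D}
\end{align}
form a GCP.
\end{theorem}

Appendix~\ref{app:main} contains the proof. The display for $C(z)$ in the arXiv text of \cite{sahin} has $\ju f_{\rm r}$ where \eqref{eq:C} has $\ju f_{\rm i}$. This is a misprint, as the discussion and examples there show. No condition is placed on the parity of $H$ or on overlaps between the shifted seed sequences.

The proof also determines the autocorrelation sum for arbitrary seeds:

\begin{corollary}\label{co:acf}
Let $\bm a,\bm b$ in Theorem~\ref{th:main} be any two sequences of length $N$, and let $K=\xi^{2e'}\prod_{n=1}^m(1+\xi^{2e_n})$. Then, for every $k$,
\[
\rho_{\bm c}(k)+\rho_{\bm d}(k)=K\big(\rho_{\bm a}(k)+\rho_{\bm b}(k)\big).
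\]
In particular, $(\bm c,\bm d)$ is a GCP if and only if $(\bm a,\bm b)$ is.
\end{corollary}
\begin{proof}
Identity \eqref{eq:final} is derived without any assumption on the seeds. Expand both sides by \eqref{eq:power}, compare coefficients, and note that $K>0$.
\end{proof}

For $\bm a=\bm b=(1)$, the product in $K$ is the one used for power normalization in \cite{layer}.

\subsection{Comparisons with Other Proofs and an Example}\label{sec:compare}

\subsubsection{The operator proof}
The proof in \cite{sahin} quotes a recursive GCP construction, proves a representation lemma for recursions of operators, applies that lemma to eleven families of operators, and merges the resulting parameters with a further lemma on Boolean identities. None of these steps is needed here. That route additionally relates the parameters of Theorem~\ref{th:main} to those of the recursion, which we do not attempt.

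\subsubsection{The unitary-matrix proofs}
The shortest related argument that we know is the induction in \cite[Appendix~A]{boolean}. It is written for seeds of length one and standard delays, and it takes as known that a unitary step preserves complementarity. It can be extended to Theorem~\ref{th:main} without difficulty, and the extension is also short. After the product form is written down, this route must introduce intermediate pairs, identify the formula with a recursion, show that each step preserves complementarity, and induct. The matrix version in \cite[Sections~3--4]{radix} makes the identification by expanding a product of polynomial matrices. We keep only the product form. The remaining steps are replaced by the observation that, when the common suffix of two different words is complemented, exactly one factor changes, and only in sign. Our gain over this route is therefore in the ingredients required more than in length.

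\subsubsection{The cancellation proofs}
The idea of pairing correlation terms at an extreme position of disagreement is taken from Davis and Jedwab \cite{davis}. They complement the single bit next to that position. This fails for general amplitudes. In Example~\ref{ex:pair}, it would select
\[
T(010)T(110)^*=-S_0S_1^*\,r_1r_2^2w_1^*,
\]
which has an unwanted factor $r_2^2$. Complementing the whole suffix works because the amplitudes depend only on the Gray-code bits $(y_n+y_{n+1})_2$. As we recall, complementing a run of bits also occurs in direct proofs for QAM offset constructions such as \cite{chong,li}. We give this attribution from memory and claim no priority for the operation itself. The contribution here is that a single rule handles all amplitudes $r_n$, both sequences, and, on the diagonal, an arbitrary seed pair.

\begin{example}
Let $m=2$, $(\pi_1,\pi_2)=(2,1)$, $U=1$, $\bm a=\bm b=(1)$, $\xi^{e_1}=2$, and $\xi^{e_2}=3$, with $e'$ and all phases and shifts equal to zero. Then $\bm c=(1,2,6,-3)$ and $\bm d=(3,6,-2,1)$. At lag~1, the products of elements are $2,12,-18$ for $\bm c$ and $18,-12,-2$ for $\bm d$. At lag~2, they are $6,-6$ and $-6,6$. At lag~3, they are $-3$ and $3$. The rule matches each product from $\bm c$ with its negative from $\bm d$. The total energy is $100=2(1+2^2)(1+3^2)$, as Corollary~\ref{co:acf} requires.
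\end{example}

\section{Conclusion}\label{sec:conc}

We proved the construction of \c{S}ahin and Yang directly from its closed form. One involution on pairs of binary words makes every off-diagonal term cancel and combines the two seed sequences on the diagonal. The proof also shows the role of each function. The quadratic phase supplies the change of sign, and the Gray-code amplitudes are preserved by the pairing. The linear phases, the shifts, and the permutation enter only through numbers of modulus one.

\appendices

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}

\begin{proof}
The left side of \eqref{eq:pair} is the sum of the terms
\[
T(\bm y)T(\bm y')^*=S_{y_1}S_{y_1'}^*\prod_{n=1}^m\phi_n,
\qquad \phi_n=t_n(\bm y)t_n(\bm y')^*,
\]
over all ordered pairs $(\bm y,\bm y')$ with $y_{m+1}=y'_{m+1}$. Let $p\le m$ be the last position at which the two words differ, with $p=0$ if $\bm y=\bm y'$. Complement the bits $p+1,\dots,m+1$ in both words. This gives a different pair in the sum with the same $p$, and doing it twice restores the original pair. The terms are thus matched two by two. The operation acts on the factors as follows:
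\begin{itemize}
\item For $n<p$, $\phi_n$ contains no complemented bit, so it is unchanged.
\item For $n=p$, we have $y_p+y_p'=1$ and $y_{p+1}=y'_{p+1}$. Hence, $\phi_p=(-1)^{y_{p+1}}r_pw_p^{y_p-y'_p}$, which changes sign.
\item For $n>p$, $\phi_n=|t_n(\bm y)|^2=r_n^{2(y_n+y_{n+1})_2}$, which is unchanged since both bits are complemented.
\end{itemize}
If $p\ge1$, then $y_1$ and $y_1'$ stay fixed, so the matched terms cancel. If $p=0$, then $|S_0|^2$ and $|S_1|^2$ are exchanged, so the matched terms add up to
\[
\big(|S_0|^2+|S_1|^2\big)\prod_{n=1}^mr_n^{2s_n},\qquad s_n=(y_n+y_{n+1})_2.
\]
Each $\bm s\in\Z_2^m$ comes from exactly one word and its complement. Summing over $\bm s$ gives \eqref{eq:pair}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\begin{proof}
Fix $z$ with $|z|=1$. In Lemma~\ref{lem:pair}, choose $S_0=A(z)$, $S_1=B(z)$, and
\[
r_n=\xi^{e_n},\qquad w_n=\xi^{\ju k_n}z^{d_n+U2^{m-\pi_n}}.
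\]
Put $y_n=x_{\pi_n}$ for $n\le m$, so that $i(\bm x)=\sum_{n=1}^my_n2^{m-\pi_n}$. Since $\xi^{\ju H/2}=-1$, the summand of \eqref{eq:C} is $\xi^{e'+\ju k'}T(\bm y)$ with $y_{m+1}=0$, and the summand of \eqref{eq:D} is $\xi^{e'+\ju k''}T(\bm y)$ with $y_{m+1}=1$. Therefore, \eqref{eq:pair} gives
\begin{equation}\label{eq:final}
|C(z)|^2+|D(z)|^2=K\big(|A(z)|^2+|B(z)|^2\big),
\end{equation}
where $K=\xi^{2e'}\prod_{n=1}^m(1+r_n^2)$ does not depend on $z$. The right side is constant on the unit circle because $(\bm a,\bm b)$ is a GCP. Hence, $(\bm c,\bm d)$ is a GCP.
\end{proof}

\end{document}
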